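\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\MIC}{MIC}
\DeclareMathOperator{\HIG}{HIG}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
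\newcommand{\oW}{\overline W}
\newcommand{\tW}{\widetilde W}
\newcommand{\tX}{\tilde X}
\newcommand{\Ca}{\mathsf C}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Splittings of the relative de Rham gerbe via Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a family $X\to S$ in characteristic $p$, we determine all splittings of the relative de Rham stack over the Frobenius twist $X'$. They are the lifts of $X$ to $W_2(S)$ endowed with a map from the first-order neighbourhood of $X'$ in $W(X')$. This holds for every morphism of derived algebraic stacks. Its shortest truncation is Terentiuk's description of the gerbe of liftings, with the hypotheses removed. For smooth families of schemes we show that the de Rham gerbe splits if and only if some lift of $X$ acquires a strong Frobenius lift over $W(S)/p$. This is also the exact condition for a symmetric monoidal Cartier transform on all nilpotent connections. Ruled surfaces show that a lift of the relative Frobenius is not sufficient and that a strong Frobenius lift over $S$ is not necessary. The latter becomes necessary when $S$ is quasi-$F$-split.
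\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the non-abelian Hodge theory of Ogus and Vologodsky \cite{OV}, the comparison between flat connections and Higgs modules in characteristic $p$ is governed by lifts modulo $p^2$. A lift of the variety gives an equivalence for objects nilpotent of level less than $p$, and a lift of Frobenius gives one for all nilpotent objects. We first fix some notation. Let $X\to S$ be a smooth morphism of $\bF_p$-schemes, and let $\rho\colon X'=X\times_{S,F_S}S\to X$ be the projection. A local section $v$ of $T_{X'/S}$ acts on a flat connection by the $p$-curvature $\psi(v)$, and on a Higgs module by the Higgs field $\theta(v)$.
\begin{itemize}
\item[(1)] $\MIC^\cdot(X/S)$ and $\HIG^\cdot(X'/S)$ are the categories of quasi-coherent flat connections and Higgs modules on which these operators are locally nilpotent.
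\item[(2)] For $n\ge1$, the full subcategories $\MIC^{[n]}(X/S)$ and $\HIG^{[n]}(X'/S)$ are defined by $\psi(v)^{p^n}=0$ and $\theta(v)^{p^n}=0$ for all $v$. For $n=\infty$ they denote the categories in (1).
\end{itemize}
The category $\MIC^\cdot(X/S)$ is that of quasi-coherent sheaves on the de Rham stack, which is a $T^\sharp_{X'/S}$-gerbe $\nu\colon (X/S)^{dR}\to X'$. Terentiuk \cite{Ter} recovered the equivalences of Ogus and Vologodsky from this gerbe and from its pushout $\nu^\gamma\colon (X/S)^{dR,\gamma}\to X'$ along $T^\sharp_{X'/S}\to T_{X'/S}$. Given a lift $\tX$ of $X$ to $W_2(S)$, he calls a $W_2(S)$-morphism $W_2(X)\to\tX$ extending $\id_X$ a \emph{strong Frobenius lift}.

\begin{theorem}(\cite[Theorems 1.3 and 1.5, \S5.1]{Ter})\label{thm:Ter}
Let $X\to S$ be a representable quasi-syntomic morphism of algebraic $\bF_p$-stacks.
\begin{itemize}
\item[(1)] Splittings of $\nu^\gamma$ are the same as lifts of $X$ to $W_2(S)$.
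\item[(2)] A lift with a strong Frobenius lift gives a splitting of $\nu$.
\end{itemize}
\end{theorem}

As pointed out in \cite[\S1.1]{Ter}, this leaves open the analogue of (1) for $\nu$ itself. We provide it, for arbitrary morphisms, and we replace (2) by a necessary and sufficient condition.

Two quotients of the Witt vectors are involved. For a reduced $\bF_p$-algebra $B$ and $1\le m\le\infty$ they are
\[
\oW_m(B)=W_m(B)/p,\qquad \tW_m(B)=W_m(B)/\ker(W_m(B)\to B)^2 .
\]
For general $B$ the quotients are derived; see \S\ref{ss:rings}. The Witt vector Frobenius induces ring maps $s\colon B\to\oW_m(B)$ and $W_2(B)\to\tW_m(B)$. Through these maps we regard $\oW_m(S)$ as lying over $S$, and $\tW_m(X')$ as lying over $W_2(S)$. Truncating the Witt vectors in the definition of the de Rham stack gives a tower
\[
(X/S)^{dR}=(X/S)^{dR}_\infty\to\cdots\to(X/S)^{dR}_2\to(X/S)^{dR}_1\to(X/S)^{dR}_0=(X/S)^{dR,\gamma}
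\]
with structure maps $\nu_n\colon(X/S)^{dR}_n\to X'$. For smooth $X/S$ and $n\geq 1$, the map $\nu_n$ is the pushout of $\nu$ to $T_{X'/S}\otimes_{\bG_a}W_n[F]$.

\begin{theorem}\label{thm:A}
Let $X\to S$ be any morphism of derived algebraic stacks over $\bF_p$, and let $0\le n\le\infty$. The space of splittings of $\nu_n$ is naturally equivalent to the space of pairs $(\tX,f)$, where $\tX$ is a lift of $X$ to $W_2(S)$ and
\[
f\colon\tW_{n+1}(X')\to\tX
\]
is a $W_2(S)$-morphism extending $\rho\colon X'\to X$. These equivalences are compatible as $n$ varies.
\end{theorem}

For $n=0$ the map $f$ carries no information, so we obtain Theorem \ref{thm:Ter}(1) with no representability, flatness or finiteness assumption. For $n=1$ and a flat morphism of schemes, $f$ amounts to a lift of the relative Frobenius \cite[\S6.2]{Ter}. This case is known for smooth families \cite[\S5]{Ter}. Over a perfect field it was conjectured by Bhatt and Lurie \cite[Conjecture 5.14]{BL} and proved by Yu \cite{Yu}. The case $n=\infty$ describes the de Rham gerbe itself.

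\subsection{Local Cartier transform}
The datum $f$ involves long Witt vectors of $X'$. Our main result is that, for deciding whether it exists, long Witt vectors are needed only on the base. Put $S_n=\oW_n(S)$, so that $S_1\to S$ is the Frobenius of $S$. We say that $\tX$ \emph{has a strong Frobenius lift over $S_n$} if the lift $\tX\times_{W_2(S)}W_2(S_n)$ of $X\times_SS_n$ has one. For $n=\infty$ this means a compatible system over all finite $n$.

\begin{theorem}\label{thm:B}
Let $X\to S$ be a smooth morphism of $\bF_p$-schemes, let $\tX$ be a lift to $W_2(S)$, and let $1\le n\le\infty$. The following are equivalent.
\begin{itemize}
\item[(1)] The splitting of $\nu^\gamma$ attached to $\tX$ comes from a splitting of $\nu_n$.
\item[(2)] $\tX$ has a strong Frobenius lift over $S_n$.
\end{itemize}
The implication $(2)\Rightarrow(1)$ holds for every morphism of derived algebraic stacks.
\end{theorem}

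No condition is imposed on the scheme $S$. For finite $n$, condition (2) says that the obstruction to a strong Frobenius lift vanishes in $H^1(X,F_{X/S}^*T_{X'/S}\otimes_{\cO_S}\oW_n\cO_S)$.

A \emph{Cartier transform of height $n$} is a symmetric monoidal equivalence $\MIC^{[n]}(X/S)\simeq\HIG^{[n]}(X'/S)$ which is local on $X'$, extends Cartier descent, and takes $\psi$ to $\theta$; see Definition \ref{def:CT}.

\begin{corollary}\label{cor:CT}
Let $X\to S$ be a smooth morphism of $\bF_p$-schemes and $1\le n\le\infty$. The groupoid of Cartier transforms of height $n$ is equivalent to the groupoid of pairs $(\tX,f)$ in Theorem \ref{thm:A}. It is non-empty if and only if some lift of $X$ to $W_2(S)$ has a strong Frobenius lift over $S_n$.
\end{corollary}

Following Yobuko \cite{Yob19}, a scheme $S$ is \emph{$h$-quasi-$F$-split} if $s\colon\cO_S\to W_h\cO_S/pW_h\cO_S$ has an $\cO_S$-linear retraction. Over such a base, Theorem \ref{thm:Ter}(2) has a converse.

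\begin{corollary}\label{cor:qFs}
Let $X$ be smooth over an $h$-quasi-$F$-split scheme $S$. The following are equivalent: $\nu$ splits; $\nu_h$ splits; some lift of $X$ to $W_2(S)$ has a strong Frobenius lift.
\end{corollary}

Over a perfect field this recovers the known fact that $\nu$ splits exactly when Frobenius lifts modulo $p^2$. There, sufficiency is due to Bhatt and to Petrov and Vologodsky (see \cite[\S3.1]{Ter}), and necessity follows from \cite{Pet23} or \cite{Yu}. Petrov \cite{Pet25} combined the de Rham gerbe with a quasi-$F$-splitting of $X$ to decompose the de Rham complex. Here the quasi-$F$-splitting is on the base.

\subsection{Examples}
Over a general base the criterion cannot be simplified in any of the obvious ways.

\begin{theorem}\label{thm:C}
Let $k$ be an algebraically closed field of characteristic $p$.
\begin{itemize}
\item[(1)] For every finite $n\ge0$ there is a $\bP^1$-bundle over the smooth projective $k$-curve $y^{p^{n+1}+1}=x(1-x)$ for which $\nu_n$ splits and $\nu_{n+1}$ does not.
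\item[(2)] Over every smooth projective $k$-curve $S$ of genus at least $2$ there is a $\bP^1$-bundle for which $\nu$ splits, although no lift to $W_2(S)$ has a strong Frobenius lift. In genus at most $1$ no smooth family has this property.
\item[(3)] There is a flat projective lci family over a smooth projective $k$-curve $S$ for which $\nu$ splits, although no lift has a strong Frobenius lift over $S_2$.
\end{itemize}
\end{theorem}

By (1), no fixed stage of the tower decides whether $\nu$ splits. In particular, a lift of the relative Frobenius to $W_2(S)$ is not enough. By (3), the implication $(1)\Rightarrow(2)$ of Theorem \ref{thm:B} fails for singular families. We do not address that implication for smooth stacks.

\subsection{Conventions}
\begin{itemize}
\item[1.] Rings are animated and fibre products are derived. Schemes are classical unless called derived. A derived algebraic stack is a derived Artin stack in the sense of \cite{TV}; higher stacks are allowed. A splitting is a section. A map ``extending'' another one comes with a chosen homotopy.
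\item[2.] Let $\cR$ be one of $W_m,\oW_m,\tW_m$ with $m<\infty$. For a stack $Z$ we put $\cR(Z)=\colim_{\Spec B\to Z}\Spec\cR(B)$, computed in \'etale sheaves. For a scheme this is the derived scheme $(|Z|,\cR\cO_Z)$. For $m=\infty$ we take the colimit over finite $m$.
\item[3.] A lift of $X/S$ to $W_2(S)$ is a relative derived algebraic stack $\tX\to W_2(S)$ with an identification $\tX\times_{W_2(S)}S\simeq X$. Equivalently, it is a compatible family of lifts of $X_R$ to $W_2(R)$ for all $\Spec R\to S$. For a flat morphism of schemes these are the usual flat lifts.
\item[4.] Points of $X$ are taken over $S$, and points of $\tX$ over $W_2(S)$.
\end{itemize}

\section{Preliminaries}

\subsection{Ring stacks}\label{ss:rings}
We use Drinfeld's quasi-ideals \cite{Dri}, and Witt vectors of animated rings as in \cite[Appendix A]{BL}. Over $\bF_p$ the Frobenius $F$ is an endomorphism of each $W_m$, and $FV=VF=p$. Let $I_m$ be the kernel of $W_m\to\bG_a$. We put $W_0=I_0=0$ and $W_\infty=W$.

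\begin{definition}
For $0\le n\le\infty$ define
\[
\oW_{n+1}=\Cone(W_n\xrightarrow{VF}W_{n+1}),\qquad
\tW_{n+1}=\Cone(I_n\xrightarrow{VF}W_{n+1}).
\]
Put $\bG_a^\gamma=\Cone(\bG_a\xrightarrow{0}\bG_a)$. Let $r\colon\oW_m\to\bG_a$ be the zeroth Witt component.
\end{definition}

Thus $\oW_1=\tW_1=\bG_a$ and $\tW_2=W_2$, while $\oW_\infty$ is the ring stack $\bG_a^{dR}$. The map $VF$ is injective on reduced rings, and $V(a)V(b)=pV(ab)$. So on reduced rings we recover the formulas of the introduction.

For $n\ge1$ consider the maps of quasi-ideals
\[
(F_*W_n\xrightarrow{V}W_{n+1})\xrightarrow{(\id,F)}(W_n\xrightarrow{VF}W_{n+1})\longrightarrow(\bG_a\xrightarrow0\bG_a),
\]
the second of which takes zeroth components. They restrict to the sub-quasi-ideals $F_*I_n$, $I_n$ and $0$. Passing to cones gives a diagram, compatible with varying $n$:
\begin{equation}\label{eq:main}
\begin{tikzcd}
W_2\arrow[r]\arrow[d]&\tW_{n+1}\arrow[r]\arrow[d]&\bG_a\arrow[d,"c"]\\
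\bG_a\arrow[r,"s"]&\oW_{n+1}\arrow[r]&\bG_a^\gamma .
\end{tikzcd}
\end{equation}
Both squares are cartesian, because the horizontal maps identify the cofibres of the three vertical maps with $(W_n/I_n)[1]$. The outer rectangle appears in \cite[\S4]{Ter}.

When \eqref{eq:main} is evaluated on $B$, we always view the top row as $W_2(B)$-algebras and the bottom row as $B$-algebras, through the left column. The upper right corner is then $F_*B$.

\begin{remark}\label{rem:animate}
For finite $m$, the functors $W_m$, $\oW_m$, $\tW_m$ and $W_2\circ\oW_m$ commute with sifted colimits and take polynomial $\bF_p$-algebras to discrete rings. Natural maps between them, and coherent commutativity of diagrams of such maps, can therefore be obtained on polynomial algebras. There $s(a)=[a]^p$, and we get the following facts, compatibly in $m$.
\begin{itemize}
\item[(W1)] The composites $r\circ s$ and $s\circ r$ are the Frobenii of $B$ and of $\oW_m(B)$.
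\item[(W2)] The map $\tW_{m+1}(B)\to B$ is a square-zero extension by $\oW_m(B)$, viewed as a $B$-module through $s$. The map $\oW_{m+1}(B)\to B$ is a square-zero extension by
\[
J_m(B):=\cofib(B\xrightarrow{s}\oW_m(B))\simeq\cofib(W_m(B)\xrightarrow{F}F_*W_m(B)).
\]
In both cases the ideal is embedded by $V$.
\end{itemize}
Taking limits gives (W2) for $m=\infty$ as well. The last formula identifies $J_m$ with the classifying stack of the Frobenius kernel $W_m[F]$.
\end{remark}

\subsection{Square-zero extensions}
A square-zero extension of $B$ by a connective module $M$ is a ring $C=B\times_{B\oplus M[1]}B$, where the two maps are a derivation and the zero section. A derived algebraic stack $Y$ over a ring $\Lambda$ has a cotangent complex and is infinitesimally cartesian \cite[\S\S1.4.1--1.4.3]{TV}. Hence, if $C$ is a $\Lambda$-algebra, the fibre of $Y(C)\to Y(B)$ over $y$ is the space of null-homotopies of an obstruction map $y^*L_{Y/\Lambda}\to M[1]$. This description is functorial in the extension.

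\begin{lemma}\label{lem:coh}
Let $Y$ be a derived algebraic stack over $\Lambda$.
\begin{itemize}
\item[(1)] If $C_1\to C_{01}$ is a square-zero extension of $\Lambda$-algebras and $C_0\to C_{01}$ is any map of $\Lambda$-algebras, then
$Y(C_0\times_{C_{01}}C_1)\simeq Y(C_0)\times_{Y(C_{01})}Y(C_1)$.
\item[(2)] If $\Lambda=W_2(B)$, then $Y(\tW_\infty B)\simeq\lim_mY(\tW_mB)$ and $Y(\oW_\infty B)\simeq\lim_mY(\oW_mB)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), the fibre product is a square-zero extension of $C_0$ by the same module $M$. The fibres of the two sides over $y\in Y(C_0)$ are the spaces of null-homotopies of the same map $y^*L_{Y/\Lambda}\to M[1]$. For (2), compare the fibres over $Y(F_*B)$ using (W2). A space of null-homotopies commutes with limits in the module.
\end{proof}

The zero section $B\to B\oplus M[1]$ is itself a square-zero extension by $M$, classified by the tautological derivation. In particular, part (1) applies to the map $c$ in \eqref{eq:main}.

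\section{Lifts and the de Rham gerbe}

\subsection{Truncated de Rham stacks}
Let $X\to S$ be a morphism of derived algebraic stacks over $\bF_p$.

\begin{definition}
For $\Spec B\to S$ put
\[
(X/S)^{dR}_n(B)=X(\oW_{n+1}B)\quad(1\le n\le\infty),\qquad (X/S)^{dR}_0(B)=X(\bG_a^\gamma B).
\]
The projections of these rings to $F_*B$ define $\nu_n\colon(X/S)^{dR}_n\to X'$.
\end{definition}

For $n=\infty$ and $n=0$ these are the stacks $(X/S)^{dR}$ and $(X/S)^{dR,\gamma}$ of \cite{Ter}.

\begin{remark}\label{rem:depends}
Let $n\ge1$. A splitting of $\nu_n$ is an $S$-morphism $\oW_{n+1}(X')\to X$ extending $\rho$. For $n=\infty$ this uses Lemma \ref{lem:coh}(2). Since $\Spec\oW_m(B)\to S$ factors naturally through $S_m$, the map $\nu_n$ depends only on the family $X\times_SS_{n+1}\to S_{n+1}$.
\end{remark}

\begin{remark}\label{rem:gerbe}
By (W2), the fibre of $\nu_n$ over $x\in X'(B)$ is a pseudo-torsor under the group $\Map(x^*L_{X'/S},J_n(B))$, for $n\geq1$. So a splitting identifies $(X/S)^{dR}_n$ with this group stack over $X'$.

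If $X/S$ is a smooth morphism of schemes, the obstruction to lifting $x$ vanishes. Then $\nu_n$ is a Zariski locally split gerbe banded by
\[
G_n=T_{X'/S}\otimes_{\bG_a}W_n[F].
\]
As (W2) is compatible in $m$, it is the pushout of $\nu$ along $T^\sharp_{X'/S}=G_\infty\to G_n$.
\end{remark}

\subsection{Gerbe of liftings}
The following construction is Terentiuk's \cite[\S4.2]{Ter}.

\begin{construction}\label{cons:sigma}
A lift $\tX$ of $X$ to $W_2(S)$ defines a splitting $\sigma_{\tX}$ of $\nu_0$ by
\[
X'(B)=\tX(F_*B)\xrightarrow{\ c\ }\tX(\bG_a^\gamma B)=X(\bG_a^\gamma B).
\]
\end{construction}

In the quasi-syntomic case, $\tX\mapsto\sigma_{\tX}$ is a map of torsors and hence an equivalence. In general, lifts need not exist even locally, so we compare the two spaces directly.

\begin{proof}[Proof of Theorem \ref{thm:A}]
\textit{Step 1. The case $n=0$.}
The space of lifts and the space of splittings are the limits of the corresponding spaces for $X_R/R$ over all $\Spec R\to S$. Construction \ref{cons:sigma} is natural in $R$. So we may assume $S=\Spec R$. Write $q\colon X\to S$ for the structure map. Cotangent complexes in this step are taken over $\bZ$, and $Y[M]$ denotes the trivial square-zero extension of a stack $Y$ by $M$.

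The bottom row of \eqref{eq:main} is a ring map $R\to R\oplus R[1]$ lifting $F_R$. It therefore factors as
\[
R\xrightarrow{\ \partial\ }R\oplus F_*R[1]\xrightarrow{F\oplus\id}R\oplus R[1]
\]
for a derivation $\partial$. Since the outer rectangle of \eqref{eq:main} is cartesian, $W_2(R)$ is the square-zero extension classified by $\partial$.

By base change, $q^*F_*R=\rho_*\cO_{X'}$. Lemma \ref{lem:lifts} identifies lifts of $X$ with maps $X[\rho_*\cO_{X'}[1]]\to X$ that extend the identity and lie over $\partial$. By the universal property of the cotangent complex, these are the factorizations of
\begin{equation}\label{eq:d1}
q^*\partial\colon q^*L_R\to\rho_*\cO_{X'}[1]\quad\text{through}\quad q^*L_R\to L_X.
\end{equation}
A splitting of $\nu_0$ is a map $X'[\cO_{X'}[1]]\to X$ that extends $\rho$ and lies over $(F\oplus\id)\circ\partial$. These are the factorizations of the adjoint map
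\begin{equation}\label{eq:d2}
\rho^*q^*L_R\to\cO_{X'}[1]\quad\text{through}\quad\rho^*q^*L_R\to\rho^*L_X.
\end{equation}
The outer rectangle of \eqref{eq:main} is the square defining the extension $W_2(R)$, followed by $F\oplus\id$. Hence $\tX\mapsto\sigma_{\tX}$ is composition with the natural map $X'[\cO_{X'}[1]]\to X[\rho_*\cO_{X'}[1]]$. In terms of \eqref{eq:d1} and \eqref{eq:d2}, this is the adjunction between $\rho^*$ and $\rho_*$. So it is an equivalence.

\textit{Step 2. The case $n\ge1$.}
Fix $\tX$ and apply Lemma \ref{lem:coh}(1) to the right square of \eqref{eq:main}. We obtain, naturally in $\tX$ and in $\Spec B\to S$,
\[
\tX(\tW_{n+1}B)\simeq(X/S)^{dR}_n(B)\times_{(X/S)^{dR}_0(B),\,\sigma_{\tX}}X'(B).
\]
A section of the left side over $X'$ is a map $f$ as in the theorem; for $n=\infty$ use Lemma \ref{lem:coh}(2). A section of the right side is a splitting of $\nu_n$ lying over $\sigma_{\tX}$. We thus have a map from pairs $(\tX,f)$ to splittings of $\nu_n$, given by restricting $f$ to $\oW_{n+1}(X')$. It lies over the equivalence of Step 1 and is an equivalence on fibres. Compatibility in $n$ follows from that of \eqref{eq:main}.
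\end{proof}

The equivalence commutes with restriction to open substacks of $X$. For a smooth morphism of schemes it is therefore an equivalence of Zariski stacks on $X'$.

\subsection{Cartier transforms}
Let $X\to S$ be a smooth morphism of schemes and $1\le n\le\infty$. We use the known symmetric monoidal equivalence $\QCoh((X/S)^{dR})\simeq\MIC^\cdot(X/S)$. Under it $\nu^*M=(F_{X/S}^*M,\nabla^{\mathrm{can}})$, and the band $T^\sharp_{X'/S}$ acts through the exponential of the $p$-curvature, for a suitable sign in the identification of the band. See \cite[\S\S3.2, 3.4]{Ter} and \cite[\S2]{Bha}.

\begin{definition}\label{def:CT}
A \emph{Cartier transform of height $n$} is a symmetric monoidal equivalence $\Phi\colon\MIC^{[n]}(X/S)\to\HIG^{[n]}(X'/S)$ of Zariski stacks on $X'$ with $\Phi(\psi(v))=\theta(v)$ for all $v$, together with a monoidal natural isomorphism $\Phi(F_{X/S}^*M,\nabla^{\mathrm{can}})\simeq(M,0)$.
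\end{definition}

\begin{lemma}\label{lem:CT}
Splittings of $\nu_n$ and Cartier transforms of height $n$ form equivalent groupoids.
\end{lemma}

\begin{proof}
Under the graded isomorphism $W[F]\simeq\bG_a^\sharp$, the functions on the quotient $W_n[F]$ are spanned by the divided powers $\gamma_i(t)$ with $i<p^n$. In a local basis of $T_{X'/S}$, the representation of $T^\sharp_{X'/S}$ attached to a nilpotent Higgs module has coaction $\sum_I\theta^I\otimes\gamma_I(t)$. It factors through $G_n$ exactly when $\theta(v)^{p^n}=0$ for all $v$. Sheaves on the pushout gerbe are the sheaves on $(X/S)^{dR}$ on which the band acts through $G_n$. Therefore
\[
\QCoh(BG_n)=\HIG^{[n]}(X'/S),\qquad \QCoh((X/S)^{dR}_n)=\MIC^{[n]}(X/S),
\]
and every splitting defines a Cartier transform.

That this functor is an equivalence is the usual Tannakian argument. The assertion is Zariski local, so we may assume that $X'=\Spec B$ and that the gerbe is $BG$, with $G=G_n$. Let $\omega$ be the composite of $\Phi$ with the forgetful functor to $B$-modules. It determines $\Phi$, since the Higgs field is $\omega(\psi)$. It is exact, faithful, symmetric monoidal and linear over $B$-modules.

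Put $P=\Spec\omega(\cO_G)$, where $\cO_G$ is the regular representation. The functor $M\mapsto M\otimes\cO_P=\omega(M\otimes\cO_G)$ is exact and faithful, so $P$ is faithfully flat over $B$. Applying $\omega$ to $\cO_G\otimes\cO_G\simeq(\cO_G)_{\mathrm{triv}}\otimes\cO_G$ shows that $P$ is a $G$-torsor. Every representation $E$ is the equalizer of $E_{\mathrm{triv}}\otimes\cO_G\rightrightarrows(E\otimes\cO_G)_{\mathrm{triv}}\otimes\cO_G$. Applying $\omega$ shows that $\omega(E)$ is the twist of $E$ by $P$. Thus $\Phi\mapsto P$ is the required inverse.
\end{proof}

\section{Lifts of Frobenii over Witt vectors of the base}

Fix a morphism $X\to S$ of derived algebraic stacks and a lift $\tX$ to $W_2(S)$. Put $X_m=X\times_SS_m$.

\subsection{The torsor of strong Frobenius lifts}
Let $\cL\to X$ be the Greenberg transform of $\tX$, so $\cL(B)=\tX(W_2B)$ for $\Spec B\to S$. A strong Frobenius lift over $S_m$ is a section of $\cL$ over $X_m$. We write $\Gamma(X_m,\cL)$ for the space of these. We will also use the following spaces:
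\begin{align*}
\Sigma_m&=\{S\text{-morphisms }j\colon\oW_m(X')\to X\text{ extending }\rho\},\\
M_m&=\{W_2(S)\text{-morphisms }f\colon\tW_{m+1}(X')\to\tX\text{ extending }\rho\}.
\end{align*}
The space $M_0=\Sigma_1$ is contractible, $M_\infty=\lim_m M_m$, and restriction gives maps $M_m\to\Sigma_{m+1}$. By Theorem \ref{thm:A}, condition (1) of Theorem \ref{thm:B} says that $M_n$ is non-empty.

The next lemma relates $M_m$ to $\cL$. It can be seen as a truncated, ring-theoretic form of an observation in \cite[\S5.1]{Ter} about the de Rham stack of a torsor with connection.

\begin{lemma}\label{lem:lambda}
For $1\le m<\infty$ there is a cartesian square of $W_2(B)$-algebras, natural in $B$ and compatible in $m$:
\[
\begin{tikzcd}
W_2(\oW_mB)\arrow[r,"\lambda"]\arrow[d]&\tW_{m+1}B\arrow[d]\\
\oW_mB\arrow[r,"r"]&F_*B.
\end{tikzcd}
\]
Here the upper left corner is a $W_2(B)$-algebra through $W_2(s)$.
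\end{lemma}

\begin{proof}
By Remark \ref{rem:animate} we may take $B$ to be a polynomial algebra. Then $F$ is injective on $W(B)$. Let $(w_0,w_1)\in W_2(W(B))$. Its ghost component $w_0^p+pw_1$ lies in the image of $F$, because $w_0^p\equiv Fw_0 \pmod p$ and $p=FV$. Hence
\[
\lambda(w_0,w_1)=F^{-1}(w_0^p+pw_1)
\]
is a ring homomorphism $W_2(W(B))\to W(B)$. It satisfies $\lambda(w_0,w_1)\equiv w_0$ modulo $VW(B)$, and $\lambda(0,w_1)=Vw_1$.

Let $\mathfrak a=pW(B)+V^mW(B)$, so that $\oW_mB=W(B)/\mathfrak a$ and $\tW_{m+1}B=W(B)/V\mathfrak a$. Since $V^m(a)V^m(b)=p^mV^m(ab)$, we have $\mathfrak a^2\subset p\mathfrak a=F(V\mathfrak a)$. So $\lambda(w_0,w_1)\in V\mathfrak a$ whenever $w_0,w_1\in\mathfrak a$, and $\lambda$ descends to a map making the square commute. On the kernels of the vertical surjections it is the bijection $V\colon W(B)/\mathfrak a\to VW(B)/V\mathfrak a$. Thus the square is cartesian. Finally,
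\[
\lambda([a_0]^p,[a_1]^p)=[a_0]^p+V([a_1]^p)=F([a_0]+V[a_1]),
\]
which is $W_2(B)$-linearity.
\end{proof}

\begin{corollary}\label{cor:key}
For $1\le m<\infty$ and $j\in\Sigma_m$ there is an equivalence
\[
\Gamma(\oW_m(X'),j^*\cL)\simeq M_m,
\]
natural in $j$ and compatible in $m$.
\end{corollary}

\begin{proof}
Lemmas \ref{lem:lambda} and \ref{lem:coh}(1) give $\cL(\oW_mB)\simeq X(\oW_mB)\times_{X'(B)}\tX(\tW_{m+1}B)$. Take sections over $X'$, and then the fibre over $j$.
\end{proof}

\subsection{From Frobenius lifts to splittings}

\begin{proof}[Proof of Theorem \ref{thm:B}, $(2)\Rightarrow(1)$]
Let $t\in\Gamma(X_n,\cL)$ and let $m\le n$ be finite. A point $j\in\Sigma_m$, together with the projection $\oW_m(X')\to S_m$, defines a map $\oW_m(X')\to X_m$. Pulling back $t$ and applying Corollary \ref{cor:key} gives a map $\Sigma_m\to M_m$. The composites
\[
\beta_m\colon M_{m-1}\to\Sigma_m\to M_m
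\]
commute with restriction in $m$.

Let $f_0$ be the point of $M_0$, and put $f_m=\beta_m(f_{m-1})$. The point $f_1$ restricts to $f_0$, since $M_0$ is contractible. If $f_m$ restricts to $f_{m-1}$, then $f_{m+1}$ restricts to $\beta_m(f_{m-1})=f_m$. These points and homotopies define a point of $M_n$, also when $n=\infty$.
\end{proof}

In particular, Theorem \ref{thm:Ter}(2) holds for all morphisms.

\subsection{From splittings to Frobenius lifts}
Now let $X\to S$ be a smooth morphism of schemes. Then $\cL\to X$ is a torsor under the vector bundle $F_{X/S}^*T_{X'/S}$. Let $Z^1_{X/S}\subset F_{X/S,*}\Omega^1_{X/S}$ be the bundle of closed forms, and let $\Ca$ be the Cartier operator.

We need the classical passage from a Frobenius lift to a Frobenius splitting \cite{MS,AWZ}, in a form that allows derived base change.

\begin{construction}\label{cons:tau}
The map $D\colon W_2\cO_X\to Z^1_{X/S}$, $(a,b)\mapsto a^{p-1}da+db$, is a $W_2\cO_S$-linear derivation, where $(a,b)$ acts on the target by $a^p$. For a local strong Frobenius lift $t\colon\cO_{\tX}\to W_2\cO_X$, the derivation $D\circ t$ defines an $\cO_{X'}$-linear map
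\[
\zeta_t\colon\Omega^1_{X'/S}\to Z^1_{X/S},\qquad \zeta_t(\rho^*da)\equiv a^{p-1}da\pmod{d\cO_X}.
\]
This much works for any flat morphism of schemes. In the smooth case $\zeta_t$ is a section of $\Ca$. Any section $\zeta$ of $\Ca$ gives a retraction $\tau$ of $\cO_{X'}\to F_{X/S,*}\cO_X$ by the formula
\[
\tau(a)\,\eta=\Ca\bigl(a\cdot(\Lambda^{\mathrm{top}}\zeta)(\eta)\bigr),\qquad\eta\in\Omega^{\mathrm{top}}_{X'/S}.
\]
Changing $t$ by $h\colon\Omega^1_{X'/S}\to F_{X/S,*}\cO_X$ changes $\zeta_t$ by $d\circ h$. So $t\mapsto\tau$ is polynomial in $t$. More precisely, it defines a morphism of $X'$-schemes from the affine bundle $F_{X/S,*}\cL$ to the affine bundle of retractions. For a derived $S$-scheme $Z$, we evaluate this morphism on $X'_Z$ and obtain a map, natural in $Z$,
\[
\Gamma(X_Z,\cL)\to\{\cO_{X'_Z}\text{-linear retractions of }\cO_{X'_Z}\to F_{X_Z/Z,*}\cO_{X_Z}\}.
\]
\end{construction}

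By Corollary \ref{cor:key}, a point of $M_m$ trivializes $\cL$ on $\oW_m(X')$. To descend the trivialization to $X_m$, we show that $\cO_{X_m}$ is a direct summand of $\oW_m\cO_{X'}$. The projection is built inductively from relative Frobenius splittings. This follows the idea behind the theorem that the product of an $F$-split and a quasi-$F$-split scheme is quasi-$F$-split \cite{Yob23,KTY}. In our situation $X/S$ need not have a relative Frobenius splitting, so the ones we use must be produced during the induction.

\begin{proof}[Proof of Theorem \ref{thm:B}, $(1)\Rightarrow(2)$]
Fix $f\in M_n$. For finite $m\le n$ it gives compatible points $f_m\in M_m$ and $j_m\in\Sigma_m$. On the common underlying space of $X$ and $X'$ consider the towers of sheaves of rings
\[
\cB_m=\cO_{X'}\otimes_{\cO_S}\oW_m\cO_S
\xrightarrow{\ \phi_m\ }
\cA_m=\cO_X\otimes_{\cO_S}\oW_m\cO_S
\xrightarrow{\ j_m\ }
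\cW_m=\oW_m\cO_{X'}.
\]
Here $\phi_m$ is the base change of the relative Frobenius, and $j_m$ has been extended $\oW_m\cO_S$-linearly. The map $j_1$ is the identity of $\cO_{X'}$. Let $\kappa_m\colon\cB_m\to\cW_m$ be the $\oW_m\cO_S$-linear extension of $s\colon\cO_{X'}\to\cW_m$.

\textit{Step 1. We have $j_m\circ\phi_m\simeq\kappa_m$, as maps of towers.}
When the rings are discrete, this is the computation $j_m(a^p)=s(r(j_m(a)))=s(a\otimes1)$ for $a\in\cO_X$, which uses (W1).

In general, view $j_m$ as a map of arrows $(\cO_S\to\cO_X)\to(\cO_S\to\cW_m)$. It commutes with Frobenius. By (W1), the Frobenius of the second arrow factors as
\[
(\cO_S\to\cW_m)\xrightarrow{(F,r)}(\cO_S\to\cO_{X'})\xrightarrow{(\id,s)}(\cO_S\to\cW_m).
\]
Since $j_m$ extends $\rho$, the composite $(F,r)\circ j_m$ is the pushout square defining $\cO_{X'}$. Its universal property gives $j_m\circ F_{X/S}^*\simeq s$ as maps of $\cO_S$-algebras. Now extend scalars to $\oW_m\cO_S$.

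\textit{Step 2. As a map of $\cA_{m+1}$-modules, $j_{m+1}$ is a cobase change of $\kappa_m$.}
Here $\cA_{m+1}$ acts on $\cB_m$ and $\cW_m$ through its quotient $\cA_1=\cO_{X'}$.

The map $j_{m+1}$ commutes with the projections to $\cO_{X'}$. It is therefore a cobase change of the induced map between the fibres of these projections. By (W2) the fibres are
\[
\cA_{m+1}\otimes_{\oW_{m+1}\cO_S}J_m(\cO_S)=\cO_{X'}\otimes_{\cO_S}J_m(\cO_S)
\qquad\text{and}\qquad J_m(\cO_{X'}).
\]
Since $j_{m+1}$ is a map of $\oW_{m+1}\cO_S$-algebras, the map between them is the linear extension of the natural map $J_m(\cO_S)\to J_m(\cO_{X'})$. By the definition of $J_m$, this is the map
\[
\cofib(\cO_{X'}\to\cB_m)\to\cofib(\cO_{X'}\to\cW_m)
\]
induced by $\kappa_m$, which is a cobase change of $\kappa_m$. All these identifications are compatible in $m$.

\textit{Step 3. Construction of retractions.}
For finite $l\le n$, let $\Ret_l$ be the space of retractions of $(j_m)_{m\le l}$, viewed as a map of modules over the tower $(\cA_m)_{m\le l}$. The space $\Ret_1$ is contractible. We construct maps
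\[
\alpha_l\colon\Ret_l\to\Gamma(X_l,\cL)\quad(l\le n),\qquad
\Psi_l\colon\Ret_l\to\Ret_{l+1}\quad(l<n).
\]

Let $0\to F_{X/S}^*T_{X'/S}\to\cE\to\cO_X\to0$ be the extension whose fibre over $1$ is $\cL$. By Corollary \ref{cor:key}, the points $f_m$ give compatible lifts of $1\in\cW_m$ to global sections of $\cE\otimes_{\cO_X}\cW_m$. A retraction $u\in\Ret_l$ takes them to compatible lifts of $1\in\cA_m$ to $\cE\otimes_{\cO_X}\cA_m$, for $m\le l$. This is a section $\alpha_l(u)$ of $\cL$ over $X_l$.

Construction \ref{cons:tau} turns $\alpha_l(u)$ into a $(\cB_m)_{m\le l}$-linear retraction $\tau$ of $(\phi_m)_{m\le l}$. By Step 1, $\tau\circ u$ is an $\cO_{X'}$-linear retraction of $(\kappa_m)_{m\le l}$. A retraction of a map induces a retraction of each of its cobase changes. By Step 2, we first get a retraction of the tower of maps on fibres attached to $j_2,\dots,j_{l+1}$. We extend it by zero to the fibres attached to $j_1$, which vanish. A further cobase change gives a retraction $\Psi_l(u)$ of $(j_m)_{m\le l+1}$.

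For discrete rings the result is explicit. The map $u_{m+1}\colon\cW_{m+1}\to\cA_{m+1}$ is determined by $u_{m+1}\circ j_{m+1}=\id$ and $u_{m+1}(Vw)=V(\tau_mu_m(w))$, where $V\colon\cB_m\to\cA_{m+1}$ is the map from Step 2.

\textit{Step 4. Conclusion.}
The maps $\alpha_l$ and $\Psi_l$ were constructed on towers, so they commute with restriction in $l$. Start with the point $u^{(1)}$ of $\Ret_1$ and put $u^{(l+1)}=\Psi_l(u^{(l)})$. If $n$ is finite, $\alpha_n(u^{(n)})$ is the required section. If $n=\infty$, then $u^{(l+1)}$ restricts to $u^{(l)}$ by induction on $l$, exactly as for the points $f_m$ in the previous proof. The sections $\alpha_l(u^{(l)})$ then form a compatible system.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:CT} and \ref{cor:qFs}]
The first combines Lemma \ref{lem:CT} with Theorems \ref{thm:A} and \ref{thm:B}.

For the second, a strong Frobenius lift splits $\nu$, and a splitting of $\nu$ gives one of $\nu_h$. Suppose that $\nu_h$ splits. By Theorems \ref{thm:A} and \ref{thm:B}, for some $\tX$ the section $1\in\cA_h$ lifts to $\cE\otimes\cA_h$. The quasi-$F$-splitting, composed with $\oW_h\cO_S\to\pi_0\oW_h\cO_S$, gives an $\cO_X$-linear retraction $\cA_h\to\cO_X$. Applying it, we lift $1$ to a section of $\cE$. This is a strong Frobenius lift.
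\end{proof}

\section{Examples}

\subsection{Ruled families}
Let $S$ be an $\bF_p$-scheme, $L$ a line bundle on $S$, and $\xi\in H^1(S,L)$. Let
\[
0\to\cO_S\xrightarrow{\ e\ }E\to L^{-1}\to0
\]
be the corresponding extension, and put $P_\xi=\Proj\Sym E$. The open subscheme $U=\{e\ne0\}$ is the $L$-torsor of retractions of $e$. We say that $\xi$ \emph{dies on} $S_m$ if $U$ has a section over $S_m$.

\begin{lemma}\label{lem:ruled}
Assume that $F_S^*\xi=0$, and let $X=P_\xi$.
\begin{itemize}
\item[(1)] For $1\le n\le\infty$, the gerbe $\nu_n$ splits if and only if $\xi$ dies on $S_{n+1}$.
\item[(2)] If $\Ca\colon Z^1_{X/S}\to\Omega^1_{X'/S}$ has an $\cO_{X'}$-linear section, then $\xi=0$. This applies if some lift of $X$ has a strong Frobenius lift.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The family $P_0$ lifts to $W_2(S)$, using the Teichm\"uller lifts of the transition functions of $L$. Sending each fibre coordinate to its Teichm\"uller representative is a strong Frobenius lift. So $\nu_n$ splits for $P_0$. If $\xi$ dies on $S_{n+1}$, then $P_\xi$ and $P_0$ become isomorphic over $S_{n+1}$, and $\nu_n$ splits for $P_\xi$ by Remark \ref{rem:depends}.

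Conversely, let $j\colon\oW_{n+1}(X')\to X$ be a splitting. Since $F_S^*\xi=0$, there is a section $S\to U'\subset X'$. The composite
\[
S_{n+1}=\oW_{n+1}(S)\to\oW_{n+1}(X')\xrightarrow{\ j\ }X
\]
is an $S$-morphism. It lands in the open subscheme $U$, because $j$ extends $\rho$.

(2) Construction \ref{cons:tau} gives a retraction of $\cO_{X'}\to F_{X/S,*}\cO_X$. Twist it by $\cO_{X'}(1)$ and push forward to $S$. We get a linear map $\tau\colon\Sym^pE\to F_S^*E$ with $\tau(e^p)=F_S^*e$. Let $\mu\colon F_S^*E\to\cO_S$ be a retraction of $F_S^*e$. Then $v\mapsto\mu(\tau(e^{p-1}v))$ is a retraction of $e$.
\end{proof}

\subsection{Curves}
Let $S$ be a smooth projective connected curve over an algebraically closed field $k$. In this subsection $\Ca$ is the $p^{-1}$-linear Cartier operator of $S$.

\begin{lemma}\label{lem:serre}
The kernel of $F_S^*$ on $H^1(S,\cO_S)$ is identified with the kernel of $\Ca$ on $H^0(S,\Omega^1_S)$. Under this identification, the classes dying on $S_m$ correspond to $\ker\Ca\cap\Ca^{m-1}H^0(S,\Omega^1_S)$.
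\end{lemma}

\begin{proof}
Consider the compatible exact sequences $0\to\cO_S\to\oW_m\cO_S\to J_m(\cO_S)\to0$. For $m=1$ the boundary map identifies $H^0(S,J_1(\cO_S))$ with $\ker F_S^*$. The classes dying on $S_m$ then form the image of $H^0(S,J_m(\cO_S))$. Serre's isomorphism \cite[\S7]{Ser}
\[
J_m(\cO_S)=W_m\cO_S/FW_m\cO_S\xrightarrow{\ \sim\ }\ker(\Ca^m\colon\Omega^1_S\to\Omega^1_S),\qquad
(a_i)\mapsto\sum_{i=0}^{m-1}a_i^{p^{m-1-i}-1}da_i,
\]
takes restriction of Witt vectors to $\Ca$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $m\ge1$ and $N=p^m+1$, and let $S$ be the smooth projective model of $y^N=x(1-x)$. Some class in $H^1(S,\cO_S)$ dies on $S_m$ but not on $S_{m+1}$.
\end{lemma}

\begin{proof}
The curve is a tame $\mu_N$-cover of the $x$-line. It is totally ramified over $0$ and $1$, and has $\gcd(N,2)$ points over $\infty$. So its genus is $(N-\gcd(N,2))/2$. The forms
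\[
\omega_i=y^i\,\frac{dx}{x(1-x)}=y^i\,d\log\frac{x}{1-x},\qquad 0<i<N/2,
\]
are regular, and $\mu_N$ acts on $\omega_i$ by the character $i\in\bZ/N$. Hence they are a basis of $H^0(S,\Omega^1_S)$.

The operator $\Ca$ takes forms of character $pi$ to forms of character $i$. As it fixes logarithmic forms and $p^{m-1}<N/2$, we have $\omega_1=\Ca^{m-1}\omega_{p^{m-1}}$. The form $\Ca\omega_1$ has character $p^{-1}=-p^{m-1}$, which does not occur. So $\Ca\omega_1=0$. If $\omega_1$ were in the image of $\Ca^m$, it would have a preimage of character $p^m=-1$, which does not occur either. Now apply Lemma \ref{lem:serre} to $\omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1) and (2)]
(1) Take $\xi$ from Lemma \ref{lem:curve} with $m=n+1$, and let $X=P_\xi$. By Lemma \ref{lem:ruled}, $\nu_{n+1}$ does not split, and $\nu_n$ splits if $n\ge1$. For $n=0$, the bundle $E$ lifts to $W_2(S)$, because the obstruction lies in an $H^2$ of the curve. So $X$ lifts, and $\nu_0$ splits.

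(2) Suppose that the genus is at least $2$. Take $L=\Omega^1_S$ and $0\ne\xi\in H^1(S,L)$. We have $H^1(S,L^{p^i})=0$ for all $i\ge1$. In particular $U$ has a section over $S_1$. The kernel $K_m$ of $\oW_{m+1}\cO_S\to\oW_m\cO_S$, viewed as a module through $s$, is a quotient of $F^{m+1}_{S,*}\cO_S$. Hence $H^1(S,L\otimes K_m)=0$, and every section of $U$ over $S_m$ extends to $S_{m+1}$. So $\xi$ dies on $S_\infty$, and Lemma \ref{lem:ruled} shows that $P_\xi$ is the desired family.

For genus at most $1$, by Corollary \ref{cor:qFs} it suffices to recall that $S$ is quasi-$F$-split. The projective line is $F$-split. In genus $1$ the space $H^0(S,\Omega^1_S)$ is a line, so $H^1(S,\cO_S)\to H^1(S,\oW_2\cO_S)$ is injective by Lemma \ref{lem:serre}. Serre duality then gives a retraction of $\cO_S\to\oW_2\cO_S$.
\end{proof}

\subsection{A singular family}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
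By Lemma \ref{lem:curve} we can choose a curve $S$ and a class $\xi\in H^1(S,\cO_S)$ which dies on $S_1$ but not on $S_2$. Put $Z=S\times\Spec\bF_p[z]/(z^2)$, and let $X=P_{z\xi}\to Z$ be the ruled family attached to $z\xi\in H^1(Z,\cO_Z)$. The composite $X\to S$ is flat, projective and lci. Primes denote Frobenius twists relative to $S$, so that $Z'=Z$.

\textit{Step 1. The map $\nu$ splits.}
Since $[z]^2=0$ in $W\cO_Z$, the rule $z\mapsto[z]$ defines an $S$-morphism $g\colon\oW_\infty(Z')\to Z$ extending $Z'\to Z$. The pullback of $z\xi$ under $g$ is $[z]\cdot s(\xi)$.

The class $s(\xi)\in H^1(S,W\cO_S/p)$ has image $F_S^*\xi=0$ in $H^1(S,\cO_S)$. The sequence
\[
W\cO_S\xrightarrow{\ V\ }W\cO_S/p\to\cO_S\to0
\]
is exact, and $H^1$ is right exact on a curve. So $s(\xi)=V\xi'$ for some $\xi'\in H^1(S,W\cO_S)$. It follows that $[z]\cdot s(\xi)=V([z]^p\xi')=0$.

Thus $g^*X\simeq\bP^1\times\oW_\infty(Z')$, and by restriction $X'\simeq\bP^1\times Z'$. Sending the coordinate of $\bP^1$ to its Teichm\"uller representative gives an $S$-morphism $\oW_\infty(X')\to g^*X\to X$ extending $\rho$. This is a splitting of $\nu$.

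\textit{Step 2. There is no strong Frobenius lift over $S_2$.}
As $S$ is reduced, $S_2$ is a classical scheme. Put $Z_2=Z\times_SS_2$. Suppose that some lift of the flat family $X_2/S_2$ has a strong Frobenius lift. The first part of Construction \ref{cons:tau} gives a Frobenius-linear map
\[
\Omega^1_{X_2/S_2}\to Z^1_{X_2/S_2}\to Z^1_{X_2/Z_2}
\]
which sends $da$ to $a^{p-1}da$ modulo exact forms. It kills $dz$, because a $\bP^1$-bundle has no non-zero global relative $1$-forms. So it factors through $\Omega^1_{X_2/Z_2}$, and defines a section of the Cartier operator of the smooth family $X_2/Z_2$.

The class $z\xi$ is killed by the Frobenius of $Z_2$, since $z^p=0$. By Lemma \ref{lem:ruled}(2) it vanishes in
\[
H^1(Z_2,\cO)=H^1(S_2,\cO)\oplus zH^1(S_2,\cO).
\]
Hence $\xi$ dies on $S_2$, contrary to its choice.
\end{proof}

\section{Appendix}

\subsection{Deformations of derived algebraic stacks}
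The following statement is standard in derived deformation theory. We include a proof in the generality used in Theorem \ref{thm:A}.

\begin{lemma}\label{lem:lifts}
Let $\tilde R=R\times_{\partial,\,R\oplus M[1],\,0}R$ be a square-zero extension, and let $q\colon X\to\Spec R$ be a derived algebraic stack. Write $0^*X=X[q^*M[1]]$ and $\partial^*X$ for its two base changes to $R\oplus M[1]$. Base change identifies the space of lifts of $X$ to $\tilde R$ with the space of $(R\oplus M[1])$-morphisms $\alpha\colon0^*X\to\partial^*X$ extending the identity of $X$.
\end{lemma}

\begin{proof}
For morphisms of derived algebraic stacks, being an equivalence, being smooth and being surjective can all be checked after base change along a nilpotent immersion. In particular every such $\alpha$ is an equivalence. Write $\St_A$ for the $\infty$-category of derived algebraic stacks over $A$. The pairs $(X,\alpha)$ are then the objects of the target of the base change functor
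\[
\St_{\tilde R}\to\St_R\times_{\St_{R\oplus M[1]}}\St_R,
\]
and it suffices to prove that this functor is an equivalence.

For full faithfulness, write the source of a morphism as a colimit of affines $\Spec C$. Then apply Lemma \ref{lem:coh}(1) to the base change to $C$ of the square defining $\tilde R$.

For essential surjectivity, we use induction on the integer $l$ for which $X$ is $l$-geometric. For affine $X$, and hence for disjoint unions of affines, the claim is Milnor patching for connective modules \cite[Theorem 16.2.0.2]{Lur}. In general choose a smooth atlas $U\to X$ with $U$ a disjoint union of affines. The map $\partial^*U\to\partial^*X$ is smooth, and $U\to0^*U$ is a square-zero thickening of affines. So the composite $0^*U\to0^*X\xrightarrow{\alpha}\partial^*X$ lifts to a map $\alpha_U\colon0^*U\to\partial^*U$ extending $\id_U$.

The terms of the \v Cech nerve of $(U,\alpha_U)\to(X,\alpha)$ are disjoint unions of $(l-1)$-geometric objects. By induction and full faithfulness, this nerve comes from a simplicial object of $\St_{\tilde R}$. That object is a smooth groupoid, as can be checked over $R$. Its quotient is a derived algebraic stack over $\tilde R$ with image $(X,\alpha)$.
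\end{proof}

\end{document}
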